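# Regularization and Chaotization of Maximal Attractors by Arbitrarily Small Time Delays in the Non-Ideal "Spherical Pendulum–Electric Motor" System: An Analytic Proof

Claude

*Autonomous unpublished manuscript*

The Sommerfeld–Kononenko non-ideal system "spherical pendulum–electric motor" with two time delays is studied analytically, with no expansion in the delays. The existence of chaotic maximal attractors of Lorenz type is proved. For an open set of parameters, all solutions without delay are shown to tend to equilibria, whereas arbitrarily small delays produce a periodic, then a chaotic, and then again a periodic maximal attractor. For another open set, an arbitrarily small delay is shown to replace a chaotic maximal attractor by a periodic one.

**2020 MSC:** 34K19, 34K23, 37D45, 37G35, 70K44

## Introduction

A motor of limited power is itself affected by the oscillations that it excites. The study of this interaction goes back to Sommerfeld [1] and was made into a general theory by Kononenko [2]. For a spherical pendulum driven by such a motor, chaotic regimes were found numerically in [3, 4]. Later computations [5, 6] showed that the attracting sets are continuous families of non-isolated cycles or chaotic sets, called maximal attractors.

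The closest analytic result is due to Donetskyi and Shvets [7] and concerns the system without delay. They showed that its limit sets obey a three-dimensional system, and that strong damping brings the pendulum to rest. Horchakov and Shvets [8] introduced two delays and truncated the equations at first order in them. For one set of parameters they observed numerically that small delays turn a chaotic maximal attractor into a periodic one, and back. We know of no proof of these transitions, or of the existence of a chaotic maximal attractor even without delay.

Here both transitions are proved for the untruncated, infinite-dimensional system. They occur on open sets of parameters and for arbitrarily small delays. We also show that a delay can create chaos in a system all of whose solutions would otherwise converge to equilibria.

Two known ideas are used. The first is the reduction of equations with small delays to an invariant manifold, due to Ryabov and Driver [9] (see also [10]). The second is the birth of a Lorenz attractor from a symmetric pair of degenerate homoclinic loops. It was proposed by Shilnikov [11] and developed by Robinson [12], Rychlik [13], Golmakani and Homburg [14], and Ovsyannikov and Turaev [15]. Our first theorem rests on an orbit flip, the bifurcation studied in [14]. The second uses a nearly Hamiltonian limit similar to that of [15]. Our saddles are resonant, so we derive the required estimates directly.

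## Problem Formulation

Let $y_1,y_2,y_4,y_5$ be the slow amplitudes of the pendulum, and let $y_3$ describe the speed of the motor shaft. Put
$$
Y=\begin{pmatrix}y_1&y_4\\y_2&y_5\end{pmatrix},\qquad
B(\Omega)=\begin{pmatrix}C&2-\Omega\\2+\Omega&C\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
$$
$$
n=\tfrac18(y_1^2+y_2^2+y_4^2+y_5^2),\qquad P=y_1y_2+y_4y_5,\qquad M=\det Y .
$$
The equations with delays $\delta,\rho\ge0$ (system (3) of [8]) are
$$
Y'=B\big(y_3(\tau-\delta)+n\big)Y+\tfrac34MYJ,\qquad y_3'=DP(\tau-\rho)+Ey_3+F, \tag{1}
$$
where a prime denotes $d/d\tau$. We assume $C,D,E<0$ and $D\ne-1$. As in the case without delay [7], differentiation gives
$$
n'=2Cn+P,\qquad M'=2CM. \tag{2}
$$
Since $|P|\le4n$, solutions exist for all $\tau\ge0$.

We first transform (1) exactly. Put $h=\delta+\rho$. Replacing $Y$ by $Y\exp(-\frac{3M}{8C}J)$ removes the term $\frac34MYJ$ and preserves $n,P,M$. By (2), for $\tau\ge h$ the variable
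$$
\xi=y_3(\tau-\delta)+F/E-Dn(\tau-h)
$$
satisfies $\xi'=E\xi+D(E-2C)n(\tau-h)$. Moreover, $n(\tau-h)=n-hI$, where
$$
I=\int_0^1(2Cn+P)(\tau-\theta h)\,d\theta .
$$
Now multiply $Y$ by $|1+D|^{1/2}$. If $D>-1$, also interchange the rows of $Y$ and reverse the sign of $\xi$. We obtain
$$
Y'=B(\Omega)Y,\qquad \Omega=\omega-n+\xi+HI,\qquad \xi'=-\alpha\xi+\beta(n-hI), \tag{3}
$$
with
$$
\alpha=-E,\quad \omega=\operatorname{sgn}(1+D)\frac FE,\quad \kappa=\frac D{1+D},\quad H=\kappa h,\quad \beta=\kappa(2C-E). \tag{4}
$$
These steps are continuous and can be inverted on solutions, so attractors of (3) give attractors of (1). Only the total delay $h$ matters. In particular, the choice $\rho=2\delta$ of [8] is covered. In the lemmas we treat $C,\alpha,\omega,H,\beta,h$ as independent parameters and write $w=(Y,\xi)\in\mathbb R^5$.

**Lemma 1.** *Fix a ball in $\mathbb R^5$ centred at the origin, a compact box of parameters $(C,\alpha,\omega,H,\beta)$, and an integer $r$. For small $h\ge0$ there is a vector field $V$, of class $C^r$ jointly in $w$ and all six parameters, with the following properties in the ball.*

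1. *$V$ commutes with $Y\mapsto YR$ for $R\in O(2)$. It has the form (3), with $I$ a function of $w$ that is $O(|Y|^2)$ and equals $2Cn+P$ when $h=0$.*
2. *Trajectories of $V$ solve (3). Every solution of (3) that stays in the ball approaches a trajectory of $V$ as $O(e^{-\tau/h})$.*
3. *Asymptotically stable compact sets of $V$ inside the ball are asymptotically stable for (3).*

*Proof.* Write (3) as $w'=\int_0^1f(w(\tau),w(\tau-\theta h))\,d\theta$. Cut off $f$ outside a larger ball, preserving the symmetry. Let $\Phi$ be the flow of $V$. We seek a fixed point of
$$
(\mathcal TV)(w)=\int_0^1f(w,\Phi_{-\theta h}w)\,d\theta .
$$
Suppose the derivatives of $V$ of order $i\le r+1$, in $w$ and the parameters, are bounded by $K_i$. By the variational equations, those of $\mathcal TV$ are bounded by $c_i(K_0,\dots,K_{i-1})+O(h)$. Choose $K_i=c_i+1$ successively, and then take $h$ small. The operator $\mathcal T$ preserves these bounds, and its Lipschitz constant in the supremum norm is $O(h)$. Its iterates therefore converge to an equivariant $C^r$ fixed point, whose trajectories solve the equation. Here $I(w)=\int_0^1(2Cn+P)(\Phi_{-\theta h}w)\,d\theta$, which gives item 1.

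For any solution put $d=w'-V(w)$. Gronwall's inequality gives
$$
|d(\tau)|\le c\sup_\theta|w(\tau-\theta h)-\Phi_{-\theta h}w(\tau)|\le c'h\sup_{[\tau-h,\tau]}|d|,\qquad \tau\ge h .
$$
For small $h$ it follows that $|d(\tau)|\le c''e^{-\tau/h}\sup_{[0,h]}|d|$. The derivative of $\Phi_{-\tau}w(\tau)$ is $D\Phi_{-\tau}\,d$, which is integrable. So $w_\infty=\lim\Phi_{-\tau}w(\tau)$ exists, and
$$
|w(\tau)-\Phi_\tau w_\infty|\le\int_\tau^\infty e^{K_1(t-\tau)}|d(t)|\,dt .
$$
This proves item 2. It also proves item 3, because $d$ is small on $[0,h]$ when the initial function is close to a trajectory of $V$. ∎

Lyapunov characteristic exponents (LCEs) and Lebesgue measure will refer to this five-dimensional flow. The origin $O$ is the rest state of the pendulum.

The states with zero second column of $Y$ form an invariant space with coordinates $(z,\xi)$, where $z\in\mathbb R^2$ is the first column. We call the flow on it the *plane-pendulum system*. It has the symmetry $S(z,\xi)=(-z,\xi)$. For a compact invariant set $\Lambda=S\Lambda$ of this system put
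$$
\Lambda_\theta=\{(z\cdot(\cos\theta,\sin\theta),\ \xi):(z,\xi)\in\Lambda\},\qquad \mathcal A=\bigcup_\theta\Lambda_\theta .
$$

**Lemma 2.** *If $\Lambda$ is asymptotically stable in the plane-pendulum system, then $\mathcal A$ is asymptotically stable for $V$. For an ergodic measure on $\Lambda$ giving zero weight to $\{z=0\}$, the five LCEs are the three plane-pendulum exponents together with $0$ and $2C$.*

*Proof.* The set $\{M=0\}$ consists of rotated plane-pendulum states. Choose a small compact neighbourhood $N$ of $\mathcal A$, and $t_0$ such that $\Phi_t(N\cap\{M=0\})\subset\operatorname{int}N$ for $t\in[t_0,2t_0]$. By continuity and (2), these maps send $N\cap\{|M|\le\epsilon\}$ into its interior if $\epsilon$ is small. Its maximal invariant subset lies in $\{M=0\}$ and hence equals $\mathcal A$.

The variation of the second column decouples and solves the linear equation with matrix $B(\Omega(\tau))$. One solution is $z(\tau)$, whose exponent is zero by recurrence. The trace is $2C$. ∎

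In this situation we call $\mathcal A$ a *maximal attractor*, and the sets $\Lambda_\theta$ its *representatives*.

It is called **periodic** if $\Lambda$ consists of a hyperbolic stable cycle and its mirror image. By Lemma 2, $\mathcal A$ is then a normally attracting torus of cycles of equal period, with LCE signature $\langle0,0,-,-,-\rangle$. Near a compact normally attracting manifold, every trajectory approaches one trajectory of the manifold [17]. Thus every nearby solution tends to a single cycle.

It is called **chaotic** if the following three properties hold.

- **(a)** $\Lambda$ is topologically transitive and contains $O$ and its unstable separatrices.
- **(b)** Every ergodic measure on a representative, except the point mass at $O$, has LCE signature $\langle+,0,0,-,-\rangle$.
- **(c)** There is a set of positive Lebesgue measure in $\mathbb R^5$ each of whose trajectories tends to a single representative and has a positive upper Lyapunov exponent.

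Our objective is to prove that the delay causes transitions between these two types.

## The Influence of Time Delays on Maximal Attractors

The computations in [8] use $C=-0.5$, $D=-1$, $E=-1.17$, $F=0.5$. The first theorem applies to these values of $C$ and $F$, for which condition (5) below reads $2.25<3.75<6.25$. The second applies to this value of $E$.

**Theorem 1 (chaotization).** *Let $C<0$ and $F$ satisfy*
$$
9C^2<4-\frac{F^2}{4C^2}<25C^2. \tag{5}
$$
*There is $H_0>0$ with the following property. For every $\varepsilon>0$ there is a nonempty open set of pairs $(D,E)$, with $-1-\varepsilon<D<-1$ and $|E-2C|<\varepsilon$, for which:*

1. *If $\delta=\rho=0$, every solution of (1) converges to an equilibrium.*
2. *There are open intervals $I_1<I_2<I_3$ such that (1) has a periodic maximal attractor for $\delta+\rho\in I_1\cup I_3$ and a chaotic one for $\delta+\rho\in I_2$.*
3. *On these intervals $\big|(\delta+\rho)/|1+D|-H_0\big|<\varepsilon$. In particular, the delays tend to zero with $\varepsilon$.*

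**Theorem 2 (regularization).** *Let $-2<E<0$. For every $\varepsilon>0$ there is a nonempty open set of triples $(C,D,F)$, with $C,D\in(-\varepsilon,0)$, for which (1) has a chaotic maximal attractor when $\delta=\rho=0$, and a periodic one when $\delta+\rho$ lies in some open subinterval of $(0,\varepsilon)$.*

In both theorems the periodic attractor attracts the unstable separatrices of $O$. These separatrices belong to the chaotic attractor when it exists, so the one attractor does replace the other. Both types persist under small changes of all parameters of (1).

### Homoclinic loops

For $|\omega|<2$ put
$$
\lambda_\pm=\sqrt{4-\omega^2}\pm C,\qquad \nu=\alpha/\lambda_+,\qquad \nu_1=\lambda_-/\lambda_+ .
$$
The plane-pendulum system has eigenvalues $\lambda_+,-\lambda_-,-\alpha$ at $O$, whatever the delay.

For $\beta=h=0$ the plane $\xi=0$ is invariant. Let $\phi$ be twice the polar angle of $z$. On this plane
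$$
n'=ng(\phi),\qquad \phi'=k(\phi)-2n+2Hng(\phi), \tag{6}
$$
where $g=2C+4\sin\phi$ and $k=2\omega+4\cos\phi$. The divergence is $2C+2Hng_\phi$.

Let $\phi_0=\arccos(-\omega/2)$. A trajectory from $(n,\phi)=(0,\phi_0)$ to $(0,-\phi_0)$ corresponds to a symmetric pair of homoclinic loops of $O$. Along it define
$$
m(\tau)=\exp\Big(-2H\int_0^\tau ng_\phi\,dt\Big).
$$
This function is bounded above and away from zero. Integrals without limits are taken along the loop over $\tau\in\mathbb R$.

**Lemma 3.** *Let $C<0$ and $\omega^2+C^2<4$. Then (6) has such a trajectory for some $H=H_0\in(0,1/(2\lambda_+))$, and $\int mn'\,d\tau>0$ along it.*

*Proof.* Put $\phi_1=\arcsin(-C/2)$, so that $\phi_1<\phi_0<\pi-\phi_1$. The only equilibrium with $n>0$ is $(n_*,\phi_1)$, where $n_*=k(\phi_1)/2$. Its Jacobian determinant is positive. Let $H\ge0$.

In the strip $\phi_1<\phi<\pi-\phi_1$ the variable $n$ increases, and the field points inward on the right side. So the separatrix leaving $(0,\phi_0)$ crosses $\phi=\phi_1$ above the equilibrium, or tends to the equilibrium, or is unbounded. Let $n^u\in[n_*,\infty]$ be the supremum of $n$ on its arc in the strip.

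Follow the separatrix entering $(0,-\phi_0)$ backward. It stays to the right of $\phi=-\phi_0$, where $\phi'<0$. While $\phi<\phi_1$, the variable $n$ increases along it, and $dn/d\phi$ is bounded for large $n$. This arc similarly defines $n^s\in[n_*,\infty)$.

Both numbers depend continuously on $H$. At values in $(n_*,\infty)$ this follows from transversality, and at $\infty$ from continuous dependence on finite arcs. If $n^u=n_*$, a trajectory reaches the equilibrium without rotating, so the equilibrium is a hyperbolic sink, and continuity follows again. If $n^s=n_*$, it is likewise a source. In particular, $n^u$ and $n^s$ cannot both equal $n_*$.

For $H=0$ the divergence is negative, so $n^s>n_*$, and the slope bound gives $n^u<\infty$. If $n^u\ge n^s$, the two arcs, the axis $n=0$ and a segment of $\phi=\phi_1$ would bound a region with nonnegative outward flux. This is impossible, so $n^u<n^s$.

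For $H=1/g(\phi_0)=1/(2\lambda_+)$ the line $\phi=\phi_0$ is invariant, so $n^u=\infty$. Hence $n^u=n^s>n_*$ at some intermediate value $H_0$. At this value $\phi'<0$ on both half-lines $\phi=\pm\phi_0$, $n>0$. The loop therefore lies in $|\phi|<\phi_0$, where $\cos\phi>-\omega/2$.

Put $K=\int mn'=\int mng$. Integration by parts gives $K=2H\int mn^2g_\phi$. If $\omega\le0$, then $g_\phi=4\cos\phi>0$ on the loop, and $K>0$.

If $\omega>0$, use the identity $(mg)'=mg_\phi(k-2n)$, which follows from (6). Multiplying it by $n$ and integrating gives $K=H\int mn(g^2+g_\phi k)$. Since
$$
g^2+g_\phi k=4Cg+4(4-C^2+2\omega\cos\phi),
$$
we obtain
$$
(1-4CH)K=4H\int mn\,(4-C^2+2\omega\cos\phi)\,d\tau .
$$
The bracket exceeds $4-C^2-\omega^2>0$, so $K>0$. ∎

We work near one of two *base points*, both with $\beta=h=0$:

- **(I)** $C<0$, $\alpha=-2C$, $H=H_0$, and $1/2<\nu<1$. Here $\nu_1=1+\nu$.
- **(II)** $C=H=0$ and $\alpha=\sqrt{4-\omega^2}$. Here $\nu=\nu_1=1$.

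At (II), system (6) has the first integral $n^2-nk(\phi)$. The loop is $n=k(\phi)$, and on it $\phi'=-n$ and $m=1$. At both base points
$$
\int e^{-(\alpha+2C)\tau}mn'\,d\tau>0. \tag{7}
$$
At (I) this is Lemma 3. At (II) the integral equals $\alpha\int e^{-\alpha\tau}n\,d\tau$.

We apply Lemma 1 with a ball containing the loops and with $r$ large. Parameters near a base point are called *admissible* if $\beta\ne0$, $\nu<1$ and $\nu+\nu_1\ge2$.

### The return map

We use standard coordinates near the saddle (cf. [18]). Straighten its stable and unstable manifolds, respecting $S$, and rescale time so that the unstable coordinate satisfies $\dot p=p$. Let $s$ be the stable coordinate with eigenvalue $-\nu_1$.

On $\{p=0\}$ define $\eta(s,\xi)=\lim_{t\to\infty}e^{\nu t}\xi(t)$. The nonlinear terms there are quadratic, and $2\min(\nu,\nu_1)>\nu$. Hence the limit converges exponentially, together with its derivatives in the initial point and the parameters. Use $\eta$ in place of $\xi$, write $X=(s,\eta)$, and magnify a small neighbourhood of $O$. For $|p|\le1$ and $|X|\le2$ we get
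$$
\dot p=p,\qquad \dot s=-\nu_1s+b_1(p,X),\qquad \dot\eta=-\nu\eta+p\,b_2(p,X). \tag{8}
$$
Here $b_i(p,0)=0$, $|\partial_Xb_1|\le\epsilon(|p|+|X|)$ and $|\partial_Xb_2|\le\epsilon$, with $\epsilon$ small and fixed. The symmetry is $S(p,s,\eta)=(-p,-s,\eta)$.

Choose the sign of $s$ so that the separatrix $p>0$ returns along $s>0$. The flow along the loop defines a smooth map $G=(G_1,G_2)$ from $\{p=1\}$ to $\{s=1\}$. Write $G(0)=(\mu,\eta_0)$. Thus $\mu$ measures the splitting of the loops.

Identifying points related by $S$, we obtain a return map $T$ on $\{s=1\}$. In the plane-pendulum system this section has two sheets, $s=\pm1$. A trajectory changes sheet exactly when $p<0$.

**Lemma 4.** *There is a smooth function $A=\beta(c_0+o(1))$ of the parameters, with $c_0\ne0$, for which the following holds. For admissible parameters and $\mu\neq0$ put*
$$
q=|A|\,|\mu|^{\nu-1},\qquad p=\mu u,\qquad \eta=\eta_0(1+|\mu|^{1/4}v).
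$$
*For $1/9\le q\le2$, $|u|\le2$ and $|v|\le1$, the map $T:(u,v)\mapsto(\bar u,\bar v)$ satisfies*
$$
\begin{aligned}
\bar u&=1\pm q|u|^\nu(1+o(1)),& u\,\partial_u\bar u&=\pm\nu q|u|^\nu(1+o(1)),\\
|\bar v|+|u\,\partial_u\bar v|&=o(1)|u|^\nu,& |\partial_v\bar u|+|\partial_v\bar v|&=o(1)|u|^\nu .
\end{aligned} \tag{9}
$$
*The sign is that of $A\mu$, and $o(1)\to0$ uniformly as the parameters approach the base point.*

*Proof. Passage near the saddle.* A point with $p=e^{-t_*}$ reaches $\{p=1\}$ at time $t_*$, at a point $X_*(p,X)$. Along the way $|X(t)|\le2e^{-t/2}$. Variations $\Delta X$ at fixed $p$ therefore satisfy
$$
\Delta\dot s=-\nu_1\Delta s+O\big(\epsilon e^{t-t_*}+\epsilon e^{-t/2}\big)|\Delta X|,\qquad
\Delta\dot\eta=-\nu\Delta\eta+O(\epsilon e^{t-t_*})|\Delta X| .
$$
Put $\sigma=(3-\nu)/2$. Then $\sigma\le\nu_1$ and $0<\sigma-\nu\le3/4$.

Let $\Delta X(0)=(1,0)$ and $N=\sup e^{\sigma t}|\Delta X|$. Variation of constants gives $e^{\sigma t}|\Delta s|\le1+O(\epsilon)N$ and
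$$
e^{\sigma t}|\Delta\eta|\le O(\epsilon)N\int_0^te^{(\sigma-\nu)(t-t')}e^{t'-t_*}dt'=O(\epsilon)N .
$$
Thus $N$ is bounded, and $\partial_sX_*=O(p^\sigma)$.

Now let $\Delta X(0)=(0,1)$. The error coefficients have bounded integrals, so the forward evolution of $e^{\nu t}\Delta X$ is uniformly bounded. Suppose that $(\nu_1-\nu)t_*\to\infty$. For fixed $l$, variation of constants gives
$$
e^{\nu t}\Delta X=(0,1)+O(e^{-l})+o(1)\quad\text{at }t=t_*-l .
$$
On the remaining interval, the coefficients converge to those along the separatrix $X=0$ at the base point. Letting $l\to\infty$, we obtain $\partial_\eta X_*=p^\nu(\mathbf v+o(1))$. Here $\mathbf v$ is the value at $p=1$ of the unique variation along $p=e^t$, $X=0$ with $e^{\nu t}\Delta X\to(0,1)$ as $t\to-\infty$.

We have $X_*(p,0)=0$. Also $X_*$ is constant along trajectories, so $p\,\partial_pX_*=-\dot s\,\partial_sX_*-\dot\eta\,\partial_\eta X_*$. On $s=\pm1$ these two facts give
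$$
X_*=\eta p^\nu(\mathbf v+o(1))+O(p^\sigma),\qquad
p\,\partial_pX_*=\nu\eta p^\nu(\mathbf v+o(1))+O(p^\sigma). \tag{10}
$$

*The coefficient $A$.* Put $A=a_0\eta_0$, where $a_0=DG_1(0)\mathbf v$ is evaluated at the base point. We show that $a_0\ne0$.

In the original variables and time, the variation defining $\mathbf v$ has $\Delta\xi=ce^{-\alpha\tau}$ with $c\ne0$. It also has $\Delta z=o(e^{-\alpha\tau})$ as $\tau\to-\infty$, up to a multiple of $z'$. The adjoint variational equation in the $z$-plane has the solution $\psi=e^{-2C\tau}m\,(z')^\perp$, which is $O(e^{\lambda_-\tau})$ at $-\infty$ and $O(e^{-\lambda_+\tau})$ at $+\infty$. Since $\partial_\Omega B\,z=z^\perp$,
$$
(\psi\cdot\Delta z)'=\Delta\xi\;\psi\cdot z^\perp=4c\,e^{-(\alpha+2C)\tau}mn' .
$$
The product $\psi\cdot\Delta z$ tends to zero at $-\infty$, because $\lambda_-\ge\alpha$. If $a_0=0$, the variation is tangent to the stable manifold, so the product also tends to zero at $+\infty$. This contradicts (7).

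For $\beta=0$ the separatrix lies in $\{\xi=0\}=\{\eta=0\}$, so $\eta_0=0$. On the stable manifold, $\eta$ is a positive multiple of $\lim e^{\alpha\tau}\xi(\tau)$. By the last equation of (3), $\partial_\beta\eta_0$ at the base point is therefore a positive multiple of $\int e^{\alpha\tau}n\,d\tau>0$. This integral converges because $2\lambda_->\alpha$. Hence $A=\beta(c_0+o(1))$ with $c_0\ne0$.

*Rescaling.* We have $|\mu|^{1-\nu}=|A|/q\to0$. For $|p|\le2|\mu|$ this gives
$$
(\nu_1-\nu)t_*\ge(1-\nu)t_*\to\infty,\qquad |p|^{\sigma-\nu}\le2(|A|/q)^{3/2}=o(|\eta_0|).
$$
So (10) applies, and its remainders are negligible. The case $p<0$ reduces to $p>0$ by $S$. Composing with $G$ gives $\bar p=\mu+A|p|^\nu(1+o(1))$ and $\bar\eta-\eta_0=O(|\mu||u|^\nu)$, with the corresponding estimates of derivatives. Since $|\mu|^{3/4}/|\eta_0|=O(|\mu|^{\nu-1/4})\to0$, passing to $(u,v)$ yields (9). ∎

### Periodic and chaotic maximal attractors

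Fix $q_*\in(1.7,2)$ such that $\nu q_*^2>2$ at the base point. This is possible because $\nu>1/2$.

**Lemma 5.** *Let the parameters be admissible and close enough to the base point.*

1. *If $1/9<q<1/7$, there is a periodic maximal attractor, and it attracts the unstable separatrices of $O$.*
2. *If $A\mu<0$ and $q$ is close enough to $q_*$, there is a chaotic maximal attractor.*

*Proof of 1.* By (9), $T$ sends $\{|u|\le2,\ |v|\le1\}$ into the interior of $\{|u-1|\le1/2,\ |v|\le1\}$. It is a contraction on the latter rectangle. The fixed point gives a hyperbolic stable cycle. The separatrices pass through $(u,v)=(1,0)$, so they tend to this cycle or its mirror image. Lemma 2 completes the proof.

*Proof of 2.* Take $\Pi=\{|u|\le1+\epsilon_1,\ |v|\le1\}$ with $\epsilon_1$ small. Extend $T$ continuously by $T(0,v)=(1,0)$. Since $q_*<2$, we have $T\Pi\subset\operatorname{int}\Pi$, and $|u|\le1$ on $T\Pi$.

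Put $\Lambda_T=\bigcap_jT^j\Pi$. Let $\Lambda$ be the closure of the union of the forward trajectories through both lifts of $\Lambda_T$. Trajectories starting near $O$ either tend to $O$ or enter $\Pi$ near $(1,0)$. Hence $\Lambda$ is asymptotically stable, and so is $\mathcal A$ by Lemma 2. The estimates (9) imply the cone inequalities of the Afraimovich–Bykov–Shilnikov model of the Lorenz attractor [16]. We verify (a)–(c) directly.

**(a)** We adapt the curve-growth argument of Williams [19]. Call a graph $v=v(u)$ *horizontal* if its Lipschitz constant is at most 1, and measure its length in $u$. Call it *full* if it joins the line $u=0$ to $(1,0)$.

By (9), away from $u=0$ horizontal curves are mapped to horizontal curves and stretched by at least some $L>1$. A horizontal curve of length $l$ that ends on $u=0$ has an image of length at least $\bar q\,l^\nu$ that ends at $(1,0)$. We may take $L$ close to $\nu q_*$ and $\bar q$ close to $q_*$, so that $L\bar q>2$.

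Iterate a horizontal curve, keeping the longer part whenever it is cut by $u=0$. After a cut, either the image contains a full curve, or the next image is longer than the curve before the cut by a factor of at least $L\bar q/2>1$. Lengths are bounded, so a full curve eventually appears.

The image of a full curve extends from $u=1$ to $u=1-q+o(1)$. Since $q_*(q_*-1)>1$, each of its two parts, $u>0$ and $u<0$, is mapped onto a curve containing a full one. These two full curves lie on different sheets.

Now take $x\in\Lambda_T$ with a backward orbit $x_{-j}\in\Lambda_T$. On $-1\le u\le0$ we have $\bar u-u\ge2-q+o(1)>0$. So $u(x_{-j})\ge0$ for infinitely many $j$.

Pull the vertical segment through $x$ back along this orbit, using the line $u=0$ whenever the orbit meets it. By (9), each pullback satisfies $du/dv=o(1)|u|$. It therefore spans $|v|\le1$, does not cross $u=0$, and is contracted by $T$ by a factor $o(1)$.

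The point $x_{-j}\in T\Pi$ is joined to $(1,0)$ by a horizontal curve lying in $u\le1$. So, if $u(x_{-j})\ge0$, the pullback through $x_{-j}$ meets every full curve. Hence the images of any horizontal curve come arbitrarily close to $x$, on both sheets.

Finally, a uniform limit of full curves contained in $T^j\Pi$, $j\to\infty$, is a full curve in $\Lambda_T$. Its images are dense in $\Lambda_T$. Thus every relatively open subset of $\Lambda_T$ contains a horizontal curve, whose images are again dense. This proves transitivity. Since $\Lambda_T$ contains a full curve, $\Lambda$ contains $O$ and its separatrices.

**(b)** Fix the parameters. At each return, the logarithm of the horizontal stretching is at least $c(1+|\ln|u||)$ for some $c>0$, while the return time is $O(1+|\ln|u||)$. So every trajectory that returns infinitely often has a positive upper exponent. By (9), $|\det DT|\le o(1)|u|^{2\nu-1}<1/2$.

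For an ergodic measure other than the point mass at $O$, returns have positive frequency. The plane-pendulum signature is therefore $\langle+,0,-\rangle$. Lemma 2 adds the exponents $0$ and $2C$.

**(c)** Near the rotated copies of $\Pi$, the singular value decomposition gives $Y=(z,\ Mz^\perp/|z|^2)R$ with $R\in SO(2)$. Modulo rotations, $(u,v,M)$ are thus coordinates on a section of the five-dimensional flow.

The return time at $M=0$ is $O(1+|\ln|p||)$, uniformly in the parameters. Apply Gronwall's inequality to the flow and its first two derivatives. We obtain $K\ge1$, independent of the parameters, and $c$, depending on them, such that for $|M|\le|u|^K/c$:

- the return is defined, and the first derivatives of $(\bar u,\bar v)$ and of the return time $\hat t$ are at most $c|u|^{-K}$;
- the trajectory, the pair $(\bar u,\bar v)$ and its first derivatives, and the increment of the angle of $R$ modulo $\pi$ differ from their values at $M=0$ by at most $c|M||u|^{-K}$.

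By (2), $\bar M=Me^{2C\hat t}$. Since $\hat t=t_*/\lambda_++O(1)$, we have $e^{2C\hat t}=O(|\mu|^{\nu_1-1})=O(|A|)$. Close to the base point, therefore, $|\bar M|\le32^{-K}|M|$.

Iterate a segment $|u|\le1$ on which $v$ is constant and $M=M_0\neq0$ is small. At step $j=0,1,\dots$ delete the points with $|u|<4^{-j-2}$. We claim that at step $j$ there are at most $2^j$ pieces, each a graph over $u$ with
$$
|dv/du|\le1,\qquad |d\ln|M|/du|=O(4^{Kj}).
$$
Indeed, under these bounds the errors relative to (9) along a piece are $O(|M_0|\,32^{-Kj}16^{Kj})$, which is uniformly small. So the images remain horizontal, stay in $\Pi$ and are stretched. The bound on $\ln|M|$ propagates by $\ln|\bar M|=\ln|M|+2C\hat t$. This proves the claim by induction.

Because the pieces are stretched, the deleted part of the original segment has length at most $\sum_j2^j\cdot2\cdot4^{-j-2}=1/4$. For the remaining points the angle increments are summable, and the distance to the limiting rotated plane-pendulum space tends to zero. These trajectories also tend to $\mathcal A$, so each tends to one representative. Their upper exponents are positive as in (b). Fubini's theorem, applied in $v$, $M_0$, the angle and the flow direction, gives a set of positive measure. ∎

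### Proofs of the theorems

Consider a path of admissible parameters near a base point. Suppose that $\mu$ has opposite signs at its ends and that $q<1/9$ at both ends. The sign of $A$ is constant along the path, and $q\to\infty$ as $\mu\to0$. So $q$ takes the values $1/8$ and $q_*$ on the side $A\mu<0$, and the value $1/8$ on the other side. By Lemma 5, the path contains a periodic, a chaotic and a periodic interval, in this order.

We also use Melnikov's formula [20] with the adjoint solution $\psi$. It states that the first variation of $\mu$ is a fixed nonzero multiple of
$$
\int e^{-2C\tau}m\,\big(n'\Delta\Omega-n\phi'\Delta C\big)\,d\tau . \tag{11}
$$
Here $\Delta\Omega$ includes the bounded solution $\Delta\xi$ of the linearized last equation of (3).

**Proof of Theorem 1.** Take $\alpha=-2C$ and $\omega=-F/(2C)$. Condition (5) says exactly that $\lambda_+>0$ and $1/2<\nu<1$. So Lemma 3 gives a base point (I), and all nearby parameters with $\beta\ne0$ are admissible.

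Varying $H$ gives $\Delta\Omega=n'\Delta H$, so $\partial_H\mu\ne0$ by (11). Fix a small $\epsilon_2>0$. At $H=H_0\pm\epsilon_2$ and $\beta=h=0$, the values of $\mu$ are nonzero and of opposite signs. Choose $\beta\ne0$ small and then $\kappa$ large, and put
$$
D=\frac{\kappa}{1-\kappa},\qquad E=2C-\frac\beta\kappa .
$$
These choices fill an open set of pairs $(D,E)$ arbitrarily near $(-1,2C)$, with $D<-1$. Let $h$ run from $(H_0-\epsilon_2)/\kappa$ to $(H_0+\epsilon_2)/\kappa$. By (4), this is a path near the base point. At its ends $\mu$ has opposite signs and is bounded away from zero, while $A=O(\beta)$. Hence $q<1/9$ there, and item 2 follows. Item 3 follows from $h=H|1+D|/|D|$.

It remains to treat $h=0$. Then $H=0$, and (3) is a polynomial system on all of $\mathbb R^5$. Let $Q$ be half the squared length of the first row of $Y$ minus half that of the second. Then $|Q|\le4n$ and $Q'=2CQ-2\Omega P$. The function $W=n^2-2(\omega+\xi)n-Q+K\xi^2$ satisfies
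$$
W'=(4C-2\beta)n^2+(2\alpha-4C+2K\beta)n\xi-2K\alpha\xi^2-4C\omega n-2CQ .
$$
Take $K$ large and then $\beta$ small. As forms in $(n,\xi)$, the quadratic part of $W$ is positive definite and that of $W'$ is negative definite. So there is an absorbing ball, uniform in the parameters.

Let $\beta=0$. Then $M$ and $\xi$ tend to zero. System (6) has divergence $2C<0$, so it has no cycles or loops. By the Poincaré–Bendixson theorem, its bounded complete trajectories in the $z$-plane are $O$, two sinks, and the separatrices joining $O$ to the sinks. In $\mathbb R^5$ the sinks generate a normally attracting circle of equilibria. Thus every point of the absorbing ball reaches, within a bounded time, a prescribed neighbourhood of $O$ or of this circle. The unstable manifold of $O$, with $O$ removed, lies in the basin of the circle.

These properties persist under small changes of $\beta,\alpha,\omega$, and the circle persists as the rotation of a sink. A trajectory passing close to the hyperbolic point $O$ either tends to $O$ or follows its unstable manifold to the circle. Near the circle, every trajectory converges to a single equilibrium [17]. This proves item 1. ∎

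**Proof of Theorem 2.** Put $\alpha=-E$. For small $C$, define $\omega<0$ by $\sqrt{4-\omega^2}=\alpha-2C$, and put $F=E\omega$ and $D=\kappa/(1-\kappa)$. For small $(C,\kappa,h)$ we are near a base point (II). If $C<0$ and $\kappa<0$, then $D\in(-1,0)$ and
$$
\nu=1-|C|/\lambda_+,\qquad \nu_1=1+2|C|/\lambda_+ .
$$
So the parameters are admissible, with strict inequalities, and $A=O(\kappa)$.

For $C=\kappa=0$ the loop exists for every small $h$. Let $\zeta$ be the bounded solution of $\zeta'=-\alpha\zeta+n$ along it. A variation of $\kappa$ gives $\Delta\xi=\alpha\zeta(\tau-h)\Delta\kappa$, and hence
$$
\Delta\Omega=\big(n(\tau)-\zeta'(\tau-h)\big)\Delta\kappa+\Delta\omega .
$$
The terms $n(\tau)\Delta\kappa$ and $\Delta\omega$ contribute nothing to (11). Therefore
$$
\mu=c(h)\Big(C\int n^2\,d\tau-\kappa\,j(h)\Big)+O(C^2+\kappa^2),\qquad
j(h)=\int n'(\tau)\zeta'(\tau-h)\,d\tau, \tag{12}
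$$
where $c(h)$ is continuous and nonzero. From $n'=\zeta''+\alpha\zeta'$ we find
$$
j(0)=\alpha\int(\zeta')^2\,d\tau>0,\qquad \frac{dj}{dh}(0)=-\int(\zeta'')^2\,d\tau<0 .
$$
Fix a small $h_*\in(0,\varepsilon)$ with $j(h_*)\ne j(0)$. Then take $\kappa<0$ sufficiently small.

At $h=0$, let $C$ run between $\frac12$ and $\frac32$ times the negative number $\kappa j(0)/\int n^2$. By (12), $\mu$ has opposite signs at the ends, where $|\mu|$ is of order $|\kappa|$. There $q\le|A||\mu|^{-1/2}=O(|\kappa|^{1/2})<1/9$. So some $C$ in this range gives $A\mu<0$ and $q=q_*$. By Lemma 5, the system without delay then has a chaotic maximal attractor.

For this $C$ and $h=0$ we have $|\mu|\le(|A|/q_*)^2=O(\kappa^2)$. By (12), at $h=h_*$ the quantity $|\mu|$ is of order $|\kappa|\,|j(h_*)-j(0)|$, so $q<1/9$. Hence $q=1/8$ for some $h\in(0,h_*)$, and Lemma 5 gives a periodic maximal attractor. The conditions used are open in $C,D,E,F,h$. ∎

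Formula (4) explains why very small delays can be decisive. The feedback in (3) contains the delay through $H=Dh/(1+D)$. Near $D=-1$ and $E=2C$, a delay of order $|1+D|$ therefore changes the dynamics by an amount of order one.

The theorems concern open parameter sets near the two base points. They do not cover the particular point $D=-1$, $E=-1.17$ computed in [8], or the period-doubling cascade and generalized intermittency reported there. Nor do they exclude other attractors coexisting with the periodic and chaotic ones constructed here.
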